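\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Property}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathbb U}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
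\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Four conjugates in tame models]{A short proof of the four conjugates
theorem for tame models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, Automorphism groups, Fields with operators}
\subjclass{03C45, 20B27}

\begin{abstract}
We give a short proof of the theorem of Blossier, Chatzidakis, Hardouin and
Martin-Pizarro on products of four conjugates in the automorphism group of a
tame model, and extend it to any four classes of automorphisms which move
maximally. Their proof and ours rely on two properties of the closure
operator. We show that these must be counted among the hypotheses, for the
theorem fails without either of them.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a very homogeneous structure often becomes simple
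once the automorphisms which move little are factored out. For symmetric
groups this goes back to Baer \cite{Baer}, and for general linear groups to
Rosenberg \cite{Ros}. Lascar \cite{L92} found a common explanation for
countable saturated almost strongly minimal structures, by topological
methods. These were later developed by Tent and Ziegler \cite{TZ} and by Evans,
Ghadernezhad and Tent \cite{EGT} for countable structures with a stationary
independence relation.

In the uncountable case, Lascar \cite{L97} replaced topology by transfinite
induction and proved that $\Aut(\mathbb C/\overline{\mathbb Q})$ is simple.
Blossier, Chatzidakis, Hardouin and Martin-Pizarro \cite{BCHM} carried his
argument over to the \emph{$\kappa$-tame} models of certain simple theories,
among them differentially closed and difference closed fields. Their main
theorem \cite[Theorem A \& Theorem 4.11]{BCHM} writes every element of
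$\Aut(\UU/\cl(Z))$ as a product of four conjugates of $\tau$ and $\tau\inv$,
for any $\tau$ in this group which moves maximally. We prove it in the
following stronger form.

\begin{thA}\textup{(}cf.\ Theorem \ref{T:main} \& Corollary
\ref{C:simple}\textup{)}
Let $T$ be a complete simple theory with Properties
\ref{H:gen}--\ref{H:basis}, and let $\UU$ be a $\kappa$-tame model over $Z$
whose closure operator preserves independence \textup{(I)} and has finite
character \textup{(F)}. If $\tau_1,\dots,\tau_4$ in $G=\Aut(\UU/\cl(Z))$ move
maximally, then $G$ is the product of their conjugacy classes:
\[ G=\tau_1^G\,\tau_2^G\,\tau_3^G\,\tau_4^G. \]
In particular, if the closure of every set consists of the elements which are
not generic over it, then $G$ is simple modulo its bounded elements.
\end{thA}

Thus no inverses are needed. Three classes do not suffice, even for a pure set:
a $3$-cycle is not a product of three fixed-point-free involutions
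\cite{Moran}.

Conditions (I) and (F) are absent from the statement in \cite{BCHM}, but the
proof given there depends on both. The first is \cite[Remark 2.4(c)]{BCHM} and
the second is equivalent to \cite[Remark 4.3]{BCHM} (see Remark
\ref{R:equiv}). They are presented there as consequences of the other
hypotheses. They are not, and the statement as printed needs this correction:

\begin{thB}\textup{(}cf.\ Propositions \ref{P:noI} \& \ref{P:noF}\textup{)}
If either \textup{(I)} or \textup{(F)} is omitted from the hypotheses of
Theorem A, an automorphism which moves maximally may lie in a proper normal
subgroup of $G$, even when $T$ is stable and $\UU$ is saturated.
\end{thB}

Theorem A therefore covers every case in which the original proof is valid.
This includes all the examples of \cite{BCHM} but one. In separably closed
fields of infinite degree of imperfection (F) fails, so neither proof applies,
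and we leave that case open.

The proof in \cite{BCHM} represents a partial automorphism as a conjugate of a
commutator $[\tau,g]$. Its domain must be both invariant and
\emph{acceptable}, that is, generated over the previous domain by a generic
sequence of a prescribed length. Producing such sets takes an infinite
recursion. This runs inside a second recursion, which performs the successor
step of a third \cite[Remark 4.5, Proposition 4.10 \& Theorem 4.11]{BCHM}. We
use neither commutators nor acceptable extensions. Instead we conjugate the two
factors of a product $\sigma_1\sigma_2$ separately, so that each sends a given
set to an independent copy. One application of stationarity then prescribes the
product on that set (Proposition \ref{P:two}). As this works for arbitrary
small sets, invariance is obtained by taking a union of orbits, and a single
recursion replaces the three nested ones. The whole proof is Sections
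\ref{S:conj} and \ref{S:main}, and it uses no result of \cite{BCHM}.

Three ideas are borrowed. Correcting two pairs of unknowns in turn is Lascar's
device, as presented in \cite{BCHM}. The generic sequence in Lemma \ref{L:move}
is built as in \cite[Proposition 3.8]{EGT} and \cite[Lemma 4.8]{BCHM}.
Prescribing a conjugate on an independent set by stationarity is due to Tent
and Ziegler \cite[Lemma 3.6]{TZ}.

\section{Preliminaries}\label{S:prel}

We recall the setting of \cite{BCHM}. Let $T$ be a complete simple theory in a
language $\LL$, let $\kappa>|\LL|$ be uncountable and let $\UU$ be a
$\kappa$-saturated model of $T$. Fix $Z\subseteq\UU$ with $|Z|<\kappa$. The
symbol $\ind$ stands for non-forking independence, whose basic calculus
\cite{Wagner} we use freely. We often write $AB$ for $A\cup B$.

\begin{hyp}\label{H:gen}
Some non-algebraic type $p_0$ over $\emptyset$ is stationary, and $\UU$ is the
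algebraic closure of its realizations.
\end{hyp}

An element is \emph{generic over} $A$ if it realizes the non-forking extension
of $p_0$ to $A$. A sequence is \emph{generic over} $A$ if each term is generic
over $A$ and the earlier terms. By stationarity, the type over $A$ of such a
sequence depends only on its length.

\begin{definition}
The \emph{closure} $\cl(A)$ is the set of those $b$ in $\UU$ such that, for all
$C\supseteq A$, every element generic over $C$ is generic over $Cb$. Here $C$
and the generic element may lie in an elementary extension.
\end{definition}

\begin{remark}\label{R:cl}
The operator $\cl$ is monotone, contains $\acl$ and commutes with
automorphisms. An element generic over $C\supseteq A$ is generic over
$C\cup\cl(A)$, as one sees by adding the elements of $\cl(A)$ one at a time.
Hence $\cl(\cl(A))=\cl(A)$, and a generic sequence over $A$ is generic over
$\cl(A)$.
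\end{remark}

\begin{hyp}\label{H:stat}
Let $X=\cl(X)\subseteq Y\subseteq\UU$. If two tuples of $\UU$, of any length,
have the same type over $X$ and each is independent from $Y$ over $X$, then
they have the same type over $Y$.
\end{hyp}

In \cite{BCHM} this is required also of relatively closed sets $X$, which we
shall not need.

\begin{hyp}\label{H:basis}
If $A$ is a subset of size less than $\kappa$ of a $\kappa$-saturated model,
then this model is the closure of $A$ together with a generic sequence over
$A$.
\end{hyp}

\begin{definition}\label{D:tame}
The model $\UU$ is \emph{$\kappa$-tame over $Z$} if the following hold.
\begin{enumerate}[(a)]
\item $\UU=\cl(Z\cup\{a_\alpha\}_{\alpha<\kappa})$ for some generic sequence
$(a_\alpha)_{\alpha<\kappa}$ over $Z$.
\item Whenever $A_1,\dots,A_n$ and $B$ have size less than $\kappa$, every
elementary bijection
\[ f:\acl\Bigl(\cl(Z)\cup\bigcup_i\cl(A_i)\cup B\Bigr)\longrightarrow
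\acl\Bigl(\cl(Z)\cup\bigcup_i\cl(f(A_i))\cup f(B)\Bigr) \]
which is the identity on $\cl(Z)$ extends to an automorphism of $\UU$.
\end{enumerate}
\end{definition}

Elementary maps extend to algebraic closures, so we may ignore $\acl$ when
applying (b). The two conditions on the closure read as follows.
\begin{enumerate}
\item[(I)] If $Z\subseteq A\subseteq B\cap C$ and $B\ind_A C$, then
$\cl(B)\ind_{\cl(A)}\cl(C)$.
\item[(F)] Every element of $\cl(ZA)$ lies in $\cl(ZA_0)$ for some finite
$A_0\subseteq A$.
\end{enumerate}
Their counterparts for countable structures are among the axioms of
\cite[Section 2]{EGT}.

\begin{definition}
An automorphism $\sigma$ of $\UU$ \emph{moves maximally} if, whenever
$|A|<\kappa$ and $\sigma(A)=A$, there is an element $b$ such that the pair
$(b,\sigma(b))$ is generic over $A$.
\end{definition}

If $\sigma$ moves maximally, then so do its conjugates
$\sigma^f=f\sigma f\inv$ and, by symmetry of independence, its inverse.

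\section{Conjugation in tame models}\label{S:conj}

{\bf Throughout Sections \ref{S:conj} and \ref{S:main}, Properties
\ref{H:gen}--\ref{H:basis} hold, and $\UU$ is $\kappa$-tame over $Z$ and
satisfies (I) and (F).}

\smallskip
Call a subset $A$ of $\UU$ \emph{small} if $Z\subseteq A$ and $|A|<\kappa$, and
\emph{invariant} under $\sigma$ if $\sigma(A)=A$. Put $G_A=\Aut(\UU/\cl(A))$
and $G=G_Z$. Since $\kappa$ is uncountable, the union of the translates of a
small set under a countable group is small.

\begin{lemma}\label{L:move}
Let $A\subseteq B$ be small. If $\sigma\in G$ moves maximally and leaves $A$
invariant, then there is $k\in G_A$ with
\[ \sigma^k(\cl(B))\ind_{\cl(A)}\cl(B). \]
\end{lemma}

\begin{proof}
By Property \ref{H:basis} and (F), we have $B\subseteq\cl(Ac)$ for a generic
sequence $c$ over $A$ of some length $\lambda<\kappa$. For $i<\lambda$, choose
$d_i$ such that $(d_i,\sigma(d_i))$ is generic over the small invariant set
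$A\cup\{\sigma^n(d_j)\mid j<i,\ n\in\mathbb Z\}$. Then $d=(d_i)_{i<\lambda}$ is
generic over $A$ and $\sigma(d)\ind_A d$.

By Remark \ref{R:cl}, the sequences $c$ and $d$ have the same type over
$\cl(A)$, so tameness gives $k\in G_A$ with $k(d)=c$. Applying $k$, we get
$\sigma^k(c)\ind_A c$. Now (I) yields
$\sigma^k(\cl(Ac))\ind_{\cl(A)}\cl(Ac)$, and $\cl(B)\subseteq\cl(Ac)$.
\end{proof}

\begin{prop}\label{P:two}
Let $A\subseteq B$ be small, and let $\sigma_1,\sigma_2\in G$ move maximally
and leave $A$ invariant. If $\theta\in G$ agrees with $\sigma_1\sigma_2$ on
$\cl(A)$, then $\theta$ agrees with $\sigma_1^{k_1}\sigma_2^{k_2}$ on $\cl(B)$
for some $k_1,k_2\in G_A$.
\end{prop}

\begin{proof}
Enlarge $B$ so that $\theta(B)=B$, and put $X=\cl(A)$ and $Y=\cl(B)$.
Conjugation by $G_A$ does not alter $\sigma_i$ on $X$, so by Lemma \ref{L:move}
we may assume that $\sigma_i(Y)\ind_X Y$ for $i=1,2$.

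The automorphism $\rho=\sigma_1\inv\theta$ agrees with $\sigma_2$ on $X$.
Moreover $\rho(Y)=\sigma_1\inv(Y)$, so applying $\sigma_1\inv$ to
$\sigma_1(Y)\ind_X Y$ gives $Y\ind_X\rho(Y)$. Thus, if $y$ enumerates $Y$, the
tuples $\sigma_2(y)$ and $\rho(y)$ have the same type over $X$, and each is
independent from $Y$ over $X$. By Property \ref{H:stat}, the map
\[ \cl(B)\cup\cl(\sigma_2(B))\longrightarrow\cl(B)\cup\cl(\rho(B)),\qquad
y\mapsto y,\quad\sigma_2(y)\mapsto\rho(y), \]
is elementary. By tameness it extends to some $k\in G_B\subseteq G_A$, and
\[ \sigma_1\sigma_2^k(y)=\sigma_1k\sigma_2(y)=\sigma_1\rho(y)=\theta(y).
\qedhere \]
\end{proof}

\section{Products of four conjugates}\label{S:main}

\begin{theorem}\label{T:main}
If $\tau_1,\dots,\tau_4\in G$ move maximally, then
$G=\tau_1^G\,\tau_2^G\,\tau_3^G\,\tau_4^G$.
\end{theorem}

\begin{proof}
Let $\nu\in G$. After replacing $(\tau_3,\tau_4)$ by $(\tau_4\inv,\tau_3\inv)$,
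we have to find $f_1,\dots,f_4$ in $G$ with
\begin{equation}\tag{$*$}\label{E}
\tau_1^{f_1}\tau_2^{f_2}=\nu\,\tau_3^{f_3}\tau_4^{f_4}.
\end{equation}
Say that the indices $1,2$ are \emph{active} at even ordinals and the indices
$3,4$ at odd ordinals. Take $(a_\alpha)_{\alpha<\kappa}$ as in Definition
\ref{D:tame}(a). For $\alpha\le\kappa$, we construct increasing sets
$A_\alpha\supseteq Z\cup\{a_\beta\}_{\beta<\alpha}$ of size at most
$|Z|+|\alpha|+\aleph_0$, and elements $f_{1,\alpha},\dots,f_{4,\alpha}$ of $G$,
such that:
\begin{enumerate}[(i)]
\item the $f_{i,\alpha}$ satisfy \eqref{E} on $\cl(A_\alpha)$;
\item $A_\alpha$ is invariant under $\tau_1,\dots,\tau_4$, and under
$f_{i,\alpha}$ if $i$ is active at $\alpha$;
\item if $i$ is active at $\beta<\alpha$, then $f_{i,\alpha}$ agrees with
$f_{i,\beta}$ on $\cl(A_\beta)$.
\end{enumerate}
This suffices, since $\cl(A_\kappa)=\UU$. Start with $A_0=Z$ and
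$f_{i,0}=\mathrm{Id}$.

\smallskip
\emph{From $\alpha$ to $\alpha+1$.} Let $A_{\alpha+1}$ be the union of the
translates of $A_\alpha\cup\{a_\alpha\}$ under the group generated by all the
$\tau_i$ and $f_{i,\alpha}$. Put $\sigma_i=\tau_i^{f_{i,\alpha}}$. By (i) and
(ii), Proposition \ref{P:two} applies to $A_\alpha\subseteq A_{\alpha+1}$ with
\[ \sigma_1,\ \sigma_2,\ \theta=\nu\sigma_3\sigma_4\quad(\alpha\text{ even}),
\qquad
\sigma_3,\ \sigma_4,\ \theta=\nu\inv\sigma_1\sigma_2\quad(\alpha\text{ odd}). \]
It gives $k_i\in G_{A_\alpha}$ for the two indices active at $\alpha$. Set
$f_{i,\alpha+1}=k_if_{i,\alpha}$ for these, and $f_{i,\alpha+1}=f_{i,\alpha}$
for the other two. Then (i) holds by the choice of the $k_i$. Condition (ii)
holds because the pair which becomes active was not changed. Condition (iii)
holds because $k_i$ fixes $f_{i,\alpha}(\cl(A_\alpha))=\cl(A_\alpha)$
pointwise.

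\smallskip
\emph{Limit $\alpha$.} Put $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$, so that
$\cl(A_\alpha)=\bigcup_{\beta<\alpha}\cl(A_\beta)$ by (F). Each index $i$ is
active at cofinally many $\beta<\alpha$. For these $\beta$, the restrictions of
$f_{i,\beta}$ to $\cl(A_\beta)$ form a chain, whose union is an elementary
permutation of $\cl(A_\alpha)$ leaving $A_\alpha$ invariant. Let
$f_{i,\alpha}\in G$ extend it: use tameness if $\alpha<\kappa$, and take the
union itself if $\alpha=\kappa$. Then (ii) and (iii) hold. Evaluating \eqref{E}
at a point of $\cl(A_\alpha)$ involves the values of the maps
$f_{i,\alpha}^{\pm1}$ at finitely many points of $\cl(A_\alpha)$. By (ii) and
(iii), the maps $f_{i,\beta}^{\pm1}$ take the same values there for all large
$\beta<\alpha$. Hence (i) holds as well.
\end{proof}

An automorphism $\rho$ is \emph{bounded} if, for some small $A$, we have
$\rho(b)\in\cl(Ab)$ for all $b$ in $\UU$.

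\begin{cor}\label{C:simple}
Suppose that $\cl(A)$ is always the set of elements which are not generic over
$A$. Then the bounded elements of $G$ form a normal subgroup, which contains
every proper normal subgroup of $G$.
\end{cor}

\begin{proof}
The set $A$ witnessing that $\rho$ is bounded may be enlarged to an invariant
one. For invariant $A$, the pair $(b,\rho(b))$ is generic over $A$ exactly when
$\rho(b)$ is generic over $Ab$, that is, when $\rho(b)\notin\cl(Ab)$. So the
bounded elements are those which do not move maximally, and they are closed
under inversion and conjugation. They are closed under products, since $\cl$ is
idempotent. By Theorem \ref{T:main}, a normal subgroup containing any other
element is $G$.
\end{proof}

\section{Annex: The two conditions on the closure}

Nothing in this section is needed for Theorem A. We first relate (I) and (F) to
\cite{BCHM}, and then prove Theorem B.

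\subsection*{Their role in the original proof}

Condition (I) is contained in \cite[Remark 2.4(c)]{BCHM}. It implies, for
$Z\subseteq A\subseteq B$, that
\begin{equation}\tag{$\dagger$}\label{E:down}
b\in\cl(B)\ \text{ and }\ b\ind_A B\quad\Longrightarrow\quad b\in\cl(A),
\end{equation}
since $b$ is then independent from itself over $\cl(A)$. By local character,
(F) follows when $T$ is supersimple. In general, it follows with
``of size at most $|\LL|$'' in place of ``finite''.

\begin{remark}\label{R:equiv}
Let $\lambda<\kappa$ be a limit ordinal and, for $\alpha<\lambda$, let
$c_\alpha$ be a generic sequence of length $|\LL|$ over $Zc_{<\alpha}$.
According to \cite[Remark 4.3]{BCHM}, which is used there at limit stages,
unions such as $\bigcup_{\alpha<\lambda}\cl(Zc_{<\alpha})$ are closed. This is
clear under (F).

Conversely, given Property \ref{H:basis} and (I), it implies (F). Let
$b\in\cl(ZB)$, where no subset of $B$ of smaller cardinality would do. Then
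$\lambda=|B|\le|\LL|$. Suppose that $\lambda$ is infinite, and write
$B=\{b_\alpha\}_{\alpha<\lambda}$. By Property \ref{H:basis}, choose
successively $c_\alpha$ as above with $b_\alpha\in\cl(Zc_{\le\alpha})$. By
extension, we may take $c_\alpha$ independent from $Bb$ over
$Zc_{<\alpha}b_\alpha$. If the union is closed, then $b\in\cl(Zc_{<\alpha})$
for some $\alpha<\lambda$. By transitivity $b\ind_{Zb_{<\alpha}}c_{<\alpha}$,
so \eqref{E:down} gives $b\in\cl(Zb_{<\alpha})$, a contradiction.
\end{remark}

Apart from separably closed fields, the examples of \cite[Section 6]{BCHM} are
supersimple, so only (I) is at stake. It is quoted in \cite{BCHM} from
\cite[Lemma 3.5.5]{Wagner}, where the closure includes hyperimaginaries. This
makes no difference for the differential and difference fields considered,
which eliminate both imaginaries and hyperimaginaries. In the almost strongly
minimal case $\cl=\acl$, and for pairs of algebraically closed fields (I) can
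be read off the description of independence recalled in \cite{BCHM}.

\subsection*{An example without (I)}

In both examples $Z=\emptyset$ and all types are stationary, so that Property
\ref{H:stat} holds also in the form given in \cite{BCHM}. We use the standard
fact that, in a stable theory, a type over $A$ with an $A$-invariant global
extension is stationary, and this extension is the non-forking one.

Let $V$ be a set and $C$ an $\mathbb F_2$-vector space, both of uncountable
size $\kappa$. Put $\UU=V\times C$ and call the sets $\{v\}\times C$
\emph{fibres}. Two points of one fibre have a difference in $C$. The language
has a single relation $R(a,b,c,d)$, which says that $a-b$ and $c-d$ are defined
and equal. The automorphisms of $\UU$ are the maps
\[ (v,x)\mapsto(\pi(v),\ell(x)+t_v),\qquad
\pi\in\Sym(V),\ \ell\in\GL(C),\ t_v\in C. \]

\begin{prop}\label{P:noI}
This structure is saturated, $\omega$-stable and $\kappa$-tame over
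$\emptyset$, and satisfies Properties \ref{H:gen}--\ref{H:basis} and
\textup{(F)}. Some automorphism which moves maximally lies in a proper normal
subgroup of $G$.
\end{prop}

\begin{proof}
Saturation and $\omega$-stability are inherited from the two-sorted structure
$(V,C)$. By the description of the automorphisms, the type of a tuple records
just which entries share a fibre and the linear relations among their
differences. For $A\subseteq B$, the type $\tp(a/A)$ thus has exactly one
extension to $B$ in which the fibres meeting both $Aa$ and $B$ meet $A$, and
the spans of the differences from $Aa$ and from $B$ intersect in the span of
those from $A$. This defines an invariant global extension, so all types are
stationary.

Let $p_0$ be the unique $1$-type. An element is generic over $A$ if and only if
its fibre misses $A$, so $\cl(A)$ is the union of the fibres which meet $A$.
Properties \ref{H:gen}--\ref{H:basis}, (F) and Definition \ref{D:tame}(a)
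follow, and $G=\Aut(\UU)$. In Definition \ref{D:tame}(b), if all the $A_i$ are
empty, then $f$ extends by saturation. Otherwise its domain contains a fibre,
hence realizes all differences, and being algebraically closed it is a union of
fewer than $\kappa$ fibres. The same holds for its image. So $f$ has the form
displayed above with $\pi$ partial, and we need only extend $\pi$.

Finally, if $\pi$ has no fixed point, then $(v,x)\mapsto(\pi(v),x)$ moves
maximally. It lies in the kernel of the surjection $G\to\GL(C)$.
\end{proof}

\subsection*{An example without (F)}

Let $\kappa=(2^{\aleph_0})^+$, so that $\kappa^{\aleph_0}=\kappa$, and let $V$
and $D$ be sets of size $\kappa$. Let $W$ be the set of pairs $(e,x)$ with
$e:\omega\to V$ injective and $x\in D$. Equip $\UU=V\sqcup W$ with a predicate
for $V$ and with the unary functions
\[ (e,x)\mapsto e(n)\quad(n<\omega),\qquad
(e,x)\mapsto(e\circ s,x)\quad(s\in\Sym(\omega)), \]
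all of which are the identity on $V$. Then $|\LL|=2^{\aleph_0}<\kappa$. Call
the $e(n)$ the \emph{coordinates} of $(e,x)$. Write $\langle A\rangle$ for the
substructure generated by $A$, and $\supp(A)=V\cap\langle A\rangle$. An
automorphism consists of some $\pi\in\Sym(V)$ together with an arbitrary
$\varphi_X\in\Sym(D)$ for each countably infinite $X\subseteq V$. It acts on
$W$ by
\[ (e,x)\mapsto\bigl(\pi\circ e,\varphi_{e(\omega)}(x)\bigr). \]

\begin{prop}\label{P:noF}
This structure is saturated, stable and $\kappa$-tame over $\emptyset$, and
satisfies Properties \ref{H:gen}--\ref{H:basis} and \textup{(I)}. Some
automorphism which moves maximally lies in a proper normal subgroup of $G$.
\end{prop}

\begin{proof}
In $\UU$, as in every $\kappa$-saturated model of its theory, $\Sym(\omega)$
acts freely on $W$, the set $V$ has at least $\kappa$ elements, and each
injective $\omega$-sequence in $V$ gives the coordinates of at least $\kappa$
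elements. An embedding of a substructure of size less than $\kappa$ into such a
model therefore extends to any further element. Indeed, send new points of $V$
to new points of $V$, and then a new orbit in $W$ to a new orbit with the
required coordinates. Hence the theory eliminates quantifiers and $\UU$ is
saturated. As all symbols are unary, the theory is stable. For $A\subseteq B$,
the same argument realizes $\tp(a/A)$ with
$\langle Aa\rangle\cap\langle B\rangle=\langle A\rangle$, and this condition
determines $\tp(a/B)$. So it describes independence, all types are stationary,
and $\acl(A)=\langle A\rangle$.

Let $p_0$ be the type of the elements of $W$. Such an element is generic over
$A$ if and only if its coordinates avoid $\supp(A)$. Therefore
\[ \cl(A)=\{b\in\UU\mid\supp(b)\subseteq\supp(A)\}. \]
This gives (I), Properties \ref{H:gen} and \ref{H:stat}, and $G=\Aut(\UU)$. For
Property \ref{H:basis} and Definition \ref{D:tame}(a), partition
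$V\setminus\supp(A)$ into countably infinite sets. A map $f$ as in Definition
\ref{D:tame}(b) prescribes $\pi$ on fewer than $\kappa$ points. It prescribes
$\varphi_X$ as a full permutation of $D$ if $X\subseteq\supp(A_i)$ for some
$i$, and on fewer than $\kappa$ points otherwise. Each of these maps extends to
a permutation, so $\UU$ is $\kappa$-tame.

Let $\tau$ be given by a fixed-point-free involution $\pi$, with all
$\varphi_X$ trivial. It moves maximally. Let $\nu$ be given by
$\pi=\mathrm{Id}$, with all $\varphi_X$ non-trivial. For any $f_1,\dots,f_n$ in
$G$, some countably infinite $X\subseteq V$ is invariant under $\tau$ and all
the $f_j$. On the setwise stabilizer of $X$, taking the component $\varphi_X$
is a homomorphism to $\Sym(D)$. It kills every $\tau^{f_j}$, but not $\nu$.
Thus $\nu$ lies outside the normal subgroup generated by $\tau$.
\end{proof}

\subsection*{Separably closed fields}

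Let $K$ be a $\kappa$-saturated separably closed field of characteristic $p$
and infinite degree of imperfection. By \cite[Section 6]{BCHM}, genericity
means $p$-independence and $\cl(A)=\bigcap_mK^{p^m}[\acl(A)]$. Take a generic
sequence $(a_m)_{m<\omega}$ over $Z$. By saturation, there are elements $b_m$
with $b_m=a_m+b_{m+1}^p$ for all $m$. Then $b_0\in K^{p^m}[a_{<m}]$ for every
$m$, so $b_0\in\cl(Za_{<\omega})$. However $b_0\notin\cl(Za_{<m})$, because
$b_m$ is definable over $b_0a_{<m}$ and generic over $Za_{<m}$. Hence (F)
fails, and with it \cite[Remark 4.3]{BCHM}.

\begin{question}
If $K$ is $\kappa$-tame over $Z$, is the group $\Aut(K/\cl(Z))$ simple, as
stated in \cite{BCHM}?
\end{question}

\end{document}
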